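\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}

\title{The Smallest $p$-Groups Which Are Not\\ Multiplicative Groups of Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p\geq 7$ we construct a group of order $p^{7}$ and prove, without a computer, that it is not the multiplicative group of a brace. Furthermore, we show that every soluble group whose order is a product of at most six primes is the multiplicative group of a brace. Hence the least composition length of a finite soluble group which is not an involutive Yang-Baxter group is seven, and for $p\geq 7$ the least degree of a Galois $p$-extension with no Hopf-Galois structure of abelian type is $p^{7}$.
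\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

W.~Rump \cite{Ru1} defined braces as a tool for constructing the non-degenerate involutive set-theoretic solutions of the Yang-Baxter equation. The permutation groups of the finite solutions are exactly the multiplicative groups of finite braces, and they are called \emph{involutive Yang-Baxter groups}, or \emph{IYB groups}. P.~Etingof, T.~Schedler, and A.~Soloviev \cite{ESS} proved that these groups are soluble. F.~Ced\'o, E.~Jespers, and \'A.~del R\'io \cite{CJR} asked whether every finite soluble group is IYB, and showed this for many classes of groups.

The same question arises in the theory of fields. By work of C.~Greither and B.~Pareigis \cite{GP} and of N.~Byott \cite{By}, a finite Galois extension has a Hopf-Galois structure of abelian type precisely when its Galois group is IYB. In order $p^{3}$ the braces were listed by D.~Bachiller \cite{Ba1}, and the skew braces and Hopf-Galois structures by K.~Nejabati Zenouz (see \cite{NZ} and the thesis cited there). Every group of order $p^{3}$ occurs as the multiplicative group of a brace, and one would like to know up to which order $p^{n}$ this persists.

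It does not persist for ever. Completing an idea of W.~Rump \cite{Ru2}, D.~Bachiller \cite{Ba2} found a non-IYB group of order $p^{10}$ for large $p$. His group comes from a nilpotent Lie algebra without an affine structure. Such algebras were first found by Y.~Benoist \cite{Be}, and the proof in \cite{Ba2} rests on computer calculations of D.~Burde \cite{Bu}. In the other direction, F.~Eisele \cite{Ei} checked by computer that the groups of prime power order less than $1024$ are IYB. The problem list of L.~Vendramin \cite{Ve} asks how small a soluble non-IYB group can be, and A.~Smoktunowicz \cite{Sm} asks which Lie rings of order $p^{n}$ admit a left nilpotent pre-Lie structure. Recently, L.~Gong \cite{Go} constructed soluble non-IYB groups whose Sylow subgroups are IYB, while H.~Meng, A.~Ballester-Bolinches, and P.~Jim\'enez-Seral \cite{MBJ}, continuing work of F.~Ced\'o and J.~Okni\'nski \cite{CO}, proved that soluble groups with Sylow subgroups of class at most two are IYB; see also \cite{Note}. As far as we know, no non-IYB group of order $p^{n}$ with $n<10$ has been given.

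In this paper we show that, for each prime $p\geq 7$, the smallest non-IYB $p$-groups have order exactly $p^{7}$. We also show that no soluble group, nilpotent or not, gives a counterexample with fewer than seven prime factors.

The rest of this section contains the background and the statements. Section \ref{S2} collects our tools, Section \ref{S3} treats the group of order $p^{7}$, and Sections \ref{S4} and \ref{S5} construct braces on all soluble groups of smaller composition length.

\subsection{Background}

All groups and rings in this paper are finite. A \emph{brace structure} on a group $G$ is an abelian group law $\oplus$ on the set $G$ such that
\[ a(b\oplus c)=ab\ominus a\oplus ac \quad\text{for all } a,b,c\in G. \]
Thus $G$ is IYB if and only if it has a brace structure. The formula $\lambda_{a}(b)=ab\ominus a$ defines a homomorphism $\lambda:G\to\Aut(G,\oplus)$, whose kernel is the \emph{socle} $\Soc(G)$. Left multiplication embeds $G$ as a regular subgroup of the holomorph $\Hol(A)=A\rtimes\Aut(A)$ of $A=(G,\oplus)$. Conversely, a regular action of $G$ by affine maps on an abelian group $A$ gives a brace structure, by transporting the addition along $g\mapsto g(0)$.

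A $\lambda$-invariant subgroup of $(G,\oplus)$ is called a \emph{left ideal}; it is a subbrace. In particular, Sylow subgroups of IYB groups are IYB. A left ideal which is normal in $G$ is an \emph{ideal}, and the quotient by an ideal is a brace. If a group $Q$ acts on $G$ by automorphisms which preserve $\oplus$, we call the brace structure \emph{$Q$-invariant}.

Let $F/K$ be a Galois extension of fields with group $G$. A Hopf-Galois structure on $F/K$ corresponds to a regular subgroup of $\mathrm{Perm}(G)$ normalised by the left translations \cite{GP}, and its \emph{type} is the isomorphism class of that subgroup. The type is abelian exactly when the Hopf algebra is commutative. A structure of type $A$ exists if and only if $G$ is isomorphic to a regular subgroup of $\Hol(A)$; see \cite{By} and \cite[Appendix A]{SV}.

We shall use the following results, found in Theorem 2.6 and Section 4 of \cite{Ei}. The second was obtained by computer.

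\begin{theorem}[F.~Eisele]\label{TE}
\leavevmode
\begin{enumerate}
\item If $N$ is nilpotent of class two and $H$ is an IYB group of order prime to $|N|$, then every semidirect product $N\rtimes H$ is IYB.
\item All groups of prime power order less than $1024$, and all groups of order $48$, $96$, or $144$, are IYB.
\end{enumerate}
\end{theorem}

We also use the Lazard correspondence \cite[Chapters 9 and 10]{Kh}. The Baker-Campbell-Hausdorff formula turns a Lie ring $L$ of $p$-power order and class less than $p$ into a group $\exp(L)$ on the same set. This is an equivalence between such Lie rings and the $p$-groups of class less than $p$. It identifies subrings with subgroups, ideals with normal subgroups, brackets of ideals with commutator subgroups, and multiples with powers.

\subsection{Summary of the main results}

\begin{theorem}\label{T1}
Let $p\geq 7$ be a prime, and let $L$ be the Lie ring
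\[ L=(\Z/p^{2})x_{0}\oplus(\Z/p^{2})y_{0}\oplus(\Z/p^{2})h_{0}\oplus(\Z/p)z_{0} \]
with brackets
\[ [x_{0},y_{0}]=h_{0},\quad [h_{0},x_{0}]=z_{0},\quad [h_{0},y_{0}]=px_{0},\quad [z_{0},x_{0}]=py_{0},\quad [z_{0},y_{0}]=[z_{0},h_{0}]=0. \]
Then $\exp(L)$ is a two-generator metabelian group of order $p^{7}$ and class five which is not the multiplicative group of any brace.
\end{theorem}
\begin{proof}
See Lemma \ref{Lframe} and Proposition \ref{P7}.
\end{proof}

\begin{theorem}\label{T2}
Every soluble group whose order is a product of at most six primes, not necessarily distinct, is the multiplicative group of a brace.
\end{theorem}
\begin{proof}
See Proposition \ref{P6} for $p$-groups and Proposition \ref{Psol} for the general case.
\end{proof}

\begin{corollary}
All soluble groups of composition length $n$ are IYB if and only if $n\leq 6$. For each prime $p\geq 7$, the least order of a non-IYB $p$-group is $p^{7}$.
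\end{corollary}
\begin{proof}
For $n\geq 7$ the group $\exp(L)\times C_{2}^{\,n-7}$ has a non-IYB Sylow subgroup. The rest is Theorem \ref{T2}.
\end{proof}

\begin{corollary}
A soluble Galois extension whose degree is a product of at most six primes has a Hopf-Galois structure of abelian type. For each prime $p\geq 7$ there is a Galois extension of $\mathbb{Q}$ of degree $p^{7}$ which has none.
\end{corollary}
\begin{proof}
Use Theorems \ref{T1} and \ref{T2}, together with the Scholz-Reichardt theorem that every group of odd prime power order is a Galois group over $\mathbb{Q}$.
\end{proof}

The group in \cite{Ba2} has exponent $p$. Ours has exponent $p^{2}$, and the obstruction comes from this difference. A pre-Lie product must commute with multiplication by $p$, so the product on a Heisenberg quotient of $L$ already determines all products with a factor in $pL$. The relations $[h_{0},y_{0}]=px_{0}$ and $[z_{0},x_{0}]=py_{0}$ then impose incompatible conditions on that quotient.

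The computer calculation in Theorem \ref{TE}(2) is used only in Theorem \ref{T2}, for the orders $48$, $96$, $144$ and the divisors of $2^{6}$ and $3^{6}$. We do not determine the smallest non-IYB $p$-groups for $p=2,3,5$. Nor do we determine the least cardinality, as opposed to the least composition length, of a soluble non-IYB group.

\section{Preliminaries}\label{S2}

We write $\gamma_{i}$ for the terms of the lower central series of the group or Lie ring under discussion, and $G'$ or $L'$ for $\gamma_{2}$. For an abelian group $A$ we put $A[m]=\{a\in A\mid ma=0\}$. Standard facts on $p$-groups and coprime action can be found in \cite{Hu}.

\subsection{Products of braces}

An abelian group has the \emph{trivial} brace structure $a\oplus b=ab$. More generally, a group $N$ of odd order and class at most two has the \emph{Baer} brace structure $a\oplus b=ab[b,a]^{1/2}$; see \cite{AW,Ei}. This structure is $\Aut(N)$-invariant and its socle is $Z(N)$. The next lemma is a version of constructions in \cite{CJR,MBEF}.

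\begin{lemma}\label{Lglue}
Let $G=NS$, where $N$ is a normal subgroup and $S$ is a subgroup. Suppose that $S$ has a brace structure, that $N$ has a brace structure invariant under conjugation by $S$, and that
\[ N\cap S\subseteq Z(N)\cap\Soc(N)\cap\Soc(S). \]
Then $G$ has a brace structure. It is invariant under every automorphism of $G$ which restricts to brace automorphisms of $N$ and $S$.
\end{lemma}
\begin{proof}
Componentwise addition is a brace structure on $N\rtimes S$, with $\lambda_{(n,s)}=(\lambda_{n}c_{s},\lambda_{s})$, where $c_{s}$ is conjugation by $s$. The kernel $\{(d^{-1},d)\mid d\in N\cap S\}$ of the multiplication map $N\rtimes S\to G$ lies in the socle. For $a$ in the socle of a brace one has $a\oplus b=ab$ and $\lambda_{b}(a)=bab^{-1}$. Hence this kernel is an ideal, and we take the quotient brace.
\end{proof}

\begin{lemma}\label{Lindex}
Let $p$ be odd, let a $p'$-group $Q$ (possibly trivial) act on a $p$-group $P$, and let $C$ be a $Q$-invariant subgroup of index $p$ and class at most two. Then there is a $Q$-invariant cyclic subgroup $\langle g\rangle\not\subseteq C$. If $g^{p}\in Z(C)$, then $P$ has a $Q$-invariant brace structure.
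\end{lemma}
\begin{proof}
Let $S$ be minimal among the $Q$-invariant subgroups not contained in $C$. By Maschke's theorem, $(S\cap C)/\Phi(S)$ has a $Q$-invariant complement in $S/\Phi(S)$. Minimality gives $|S:\Phi(S)|=p$, so $S=\langle g\rangle$. Now apply Lemma \ref{Lglue} to the Baer structure on $C$ and the trivial structure on $S$.
\end{proof}

Suitable subgroups $C$ are provided by the following standard observation.

\begin{lemma}\label{Lcent}
Let $P$ be a $p$-group with $|\gamma_{2}:\gamma_{3}|=|\gamma_{3}:\gamma_{4}|=p$, and put $C=C_{P}(\gamma_{2}/\gamma_{4})$. Then $|P:C|=p$, $C'\subseteq\gamma_{3}$, and $[\gamma_{3},C]\subseteq\gamma_{5}$. In particular, $C$ has class at most two if $\gamma_{5}=1$.
\end{lemma}
\begin{proof}
The group $P/C$ is a non-trivial $p$-group of automorphisms of a group of order $p^{2}$, so it has order $p$. Since $[P,C,C]\subseteq\gamma_{4}$, the three subgroups lemma gives $[C',P]\subseteq\gamma_{4}$, whence $C'\subseteq\gamma_{3}$. Both $[C,\gamma_{2},P]$ and $[P,C,\gamma_{2}]\subseteq[\gamma_{2},\gamma_{2}]=[\gamma_{2},\gamma_{3}]$ lie in $\gamma_{5}$, and so $[\gamma_{2},P,C]$ does too.
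\end{proof}

\subsection{Braces and pre-Lie rings}\label{SB2}

A \emph{pre-Lie structure} on a Lie ring $L$ is a biadditive product such that $ab-ba=[a,b]$ and
\begin{equation}\label{E1}
a(bc)-b(ac)=[a,b]c\quad\text{for all } a,b,c\in L.
\end{equation}
We refer to an instance of (\ref{E1}) as \emph{the identity $(a,b;c)$}. Write $\ell_{a}$ for left multiplication by $a$, and put $L^{1}=L$ and $L^{i+1}=L\cdot L^{i}$. The product is \emph{left nilpotent} if $L^{i}=0$ for some $i$.

The next proposition is known in substance from the work of W.~Rump \cite{Ru2}, A.~Smoktunowicz \cite{Sm}, and S.~Trappeniers \cite{Tr}. We include a proof because we need the following construction again for $p=7$.

Given an abelian $p$-group with a chain of subgroups $A=A_{1}\supseteq\dots\supseteq A_{m}=0$, consider the associative ring
\[ J=\{(a,\varphi)\in A\times\End(A)\mid \varphi(A_{i})\subseteq A_{i+1}\text{ for } i<m\},\qquad (a,\varphi)(b,\psi)=(\varphi(b),\varphi\psi). \]
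We have $J^{m-1}\subseteq A_{m-1}\times 0$ and $J^{m}=0$. The group $1+J$ is a subgroup of $\Hol(A)$, with $1+(a,\varphi)$ acting as $b\mapsto a+b+\varphi(b)$. The stabiliser of $0$ is $1+J_{0}$, where $J_{0}$ is the subring of pairs $(0,\varphi)$. If $J^{p}=0$, the exponential series identifies the Lazard group of the Lie ring $J$ with $1+J$, and it maps $J_{0}$ onto $1+J_{0}$.

\begin{proposition}\label{PL}
Let $L$ be a Lie ring of order $p^{n}$ and class less than $p$.
\begin{enumerate}
\item A pre-Lie structure on $L$ with $L^{p}=0$ gives a brace structure on $\exp(L)$. This is invariant under all automorphisms of the pre-Lie ring, and its socle contains every $v$ with $\ell_{v}=0$.
\item Suppose that $n<p$ and that $\exp(L)$ has a brace structure with additive group $A$. Then there are an additive isomorphism $q:L\to A$ and a left nilpotent pre-Lie structure on $L$ such that $q\ell_{v}q^{-1}=\log\lambda_{v}$. If $\ell_{v}=0$, then $q(v)=v$.
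\end{enumerate}
\end{proposition}
\begin{proof}
(1) Form $J$ from $A_{i}=L^{i}$. Then $J^{p}=0$, and $v\mapsto(v,\ell_{v})$ embeds $L$ as a Lie subring of $J$ meeting $J_{0}$ trivially. Hence $\exp(L)$ acts regularly on $A$ by affine maps. The linear part of $v$ is $\exp(\ell_{v})$, and the construction commutes with automorphisms.

(2) Form $J$ from a $\lambda$-invariant composition series of $A$, so that $J^{n+1}=0$. The regular embedding $\exp(L)\to 1+J$ gives an injective Lie homomorphism
\[ L\longrightarrow J,\qquad v\longmapsto \log\bigl(1+(v,\lambda_{v}-1)\bigr)=(q(v),\log\lambda_{v}), \]
whose image meets $J_{0}$ trivially. Thus $q$ is bijective, and $\ell_{v}=q^{-1}(\log\lambda_{v})q$ defines the required product.
\end{proof}

The following fact about the Heisenberg algebra is the starting point of Section \ref{S3}.

\begin{lemma}\label{LH}
Let $p$ be odd and let $V$ be the Heisenberg Lie algebra of dimension three over $\F_{p}$. Every left nilpotent pre-Lie structure on $V$ satisfies $VV'=V'V=0$.
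\end{lemma}
\begin{proof}
Since $V'$ is central, it suffices to prove $VV'=0$. Choose $y\neq 0$ with $Vy=0$. If $y\in V'$ we are done. Otherwise choose $x$ with $h=[x,y]\neq 0$. Then $yv=[y,v]$ for all $v$, so $yV\subseteq\langle h\rangle$, $yx=-h$, and $yh=0$. The identity $(x,y;x)$ gives $2xh=-y(xx)\in\langle h\rangle$, and hence $xh=0$ because $\ell_{x}$ is nilpotent. Finally, $hh=x(yh)-y(xh)=0$.
\end{proof}

\section{A non-IYB group of order $p^{7}$}\label{S3}

In this section $p\geq 7$ and $L$ is as in Theorem \ref{T1}. Call a biadditive product on $L$ \emph{admissible} if it is left nilpotent, satisfies (\ref{E1}), and satisfies
\begin{equation}\label{E2}
ab-ba\equiv[a,b]\pmod{pL'}\quad\text{for all } a,b\in L.
\end{equation}
Allowing a congruence here will let us include the prime $7$.

\begin{proposition}\label{P7}
The group $\exp(L)$ is not IYB.
\end{proposition}
\begin{proof}
By Lemma \ref{Lred}, a brace structure would give an admissible product on $L$. Lemmas \ref{LC1}, \ref{LC2}, and \ref{LC3} together show that there is none.
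\end{proof}

We begin by describing $L$. Put $I=L[p]=\langle z_{0}\rangle+pL$ and $C=\langle y_{0},h_{0}\rangle+I$. A \emph{frame} is a quadruple $x,y,h,z$ with
\[ x\in L\setminus C,\qquad y\in C\setminus L',\qquad h=[x,y],\qquad z=[h,x]. \]

\begin{lemma}\label{Lframe}
The brackets in Theorem \ref{T1} define a two-generator metabelian Lie ring of class five. For every frame, the factors of the series
\[ L\supset C\supset L'\supset I\supset pL\supset pC\supset pL'\supset 0 \]
have order $p$ and are generated by $x,y,h,z,px,py,ph$ respectively. Moreover,
\begin{equation}\label{E3}
[h,y]\in pL\setminus pC,\qquad [z,y]\in pL',\qquad [z,x]\equiv\delta\, py \pmod{pL'}\ \text{ for some }\delta\in\F_{p}^{\times}.
\end{equation}
\end{lemma}
\begin{proof}
The brackets involving $z_{0}$ are killed by $p$, so the bracket is well defined. For each triple of distinct basis elements, all three terms of the Jacobi identity vanish. One reads off that $L'=\langle h_{0}\rangle+I$ and
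\[ [L,L']=I,\quad [C,C]\subseteq pL,\quad [L',L']=0,\quad [L,I]=pC,\quad [C,I]=[L,pL]=pL'. \]
Thus $\gamma_{3}=I$, $\gamma_{4}=pC$, $\gamma_{5}=pL'$, and $\gamma_{6}=0$. If $x\in\alpha x_{0}+C$ and $y\in\beta y_{0}+L'$ with $\alpha,\beta\in\F_{p}^{\times}$, these relations give
\[ h\in\alpha\beta h_{0}+I,\quad z\in\alpha^{2}\beta z_{0}+pL,\quad [h,y]\in\alpha\beta^{2}px_{0}+pC,\quad [z,x]\in\alpha^{3}\beta\, py_{0}+pL', \]
and $[z,y]\in[I,C]=pL'$.
\end{proof}

\begin{lemma}\label{Lred}
If $G=\exp(L)$ is IYB, then $L$ has an admissible product.
\end{lemma}
\begin{proof}
For $p>7$ this is contained in Proposition \ref{PL}(2). The following argument also covers $p=7$. Let $A$ be the additive group of a brace structure on $G$. By Proposition \ref{PL}(2), each proper left ideal, with its brace addition, is isomorphic to the additive group of the subring of $L$ on the same set.

We first show that $A[p]=I$ as sets. If $|A[p]|\geq p^{5}$, then $A[p]$ contains a left ideal of order $p^{5}$, and this contradicts $|L[p]|=p^{4}$. So $A[p]$ is a proper left ideal, and therefore $A[p]\subseteq L[p]=I$. On the other hand, a left ideal of index $p$ is a maximal subring of $L$, so it contains $L'\supset I$. Hence $|A[p]|\geq p^{4}$, and $A[p]=I$.

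In particular $I$ is an ideal of the brace. We apply Proposition \ref{PL}(2) to the brace $G/I$, whose Lie ring $L/I$ is the Heisenberg algebra. It shows that $A/A[p]$ is elementary abelian, so $p^{2}A=0$. Let $a$ denote $h_{0}$ regarded as an element of $A$. By Lemma \ref{LH}, the map $\lambda_{h_{0}}$ is trivial on $A/A[p]$, and every $\lambda_{g}$ fixes $a$ modulo $A[p]$. Therefore $E=\langle pa\rangle\subseteq A[p]$ is a $\lambda$-invariant subgroup of order $p$.

Choose a $\lambda$-invariant composition series $A=A_{1}\supset\dots\supset A_{8}=0$ with $A_{4}=A[p]$ and $A_{7}=E$, and form the ring $J$ of Subsection \ref{SB2}. Its ideal $E\times 0$ contains $J^{7}$, so we may take logarithms in $\overline{J}=J/(E\times 0)$. The map $G\to 1+\overline{J}$ gives a Lie homomorphism
\[ L\longrightarrow\overline{J},\qquad v\longmapsto(q(v),\rho(v))\in (A/E)\times\End(A). \]
On passing to $A/A[p]$ we recover the homomorphism attached to the brace $G/I$. Hence $\rho(h_{0})A\subseteq A[p]$ and $q(h_{0})\equiv a$ modulo $A[p]$. It follows that $q(ph_{0})=0$. The kernel of $q$ is the stabiliser in $G$ of $0\in A/E$, which has order $p$. Thus $\Ker q=pL'$.

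Since $p^{2}A=0$ and $q(z_{0})\in A[p]/E$, we can lift $q$ to an additive map $\widetilde{q}:L\to A$. We have $\widetilde{q}(ph_{0})=pa\neq 0$, so $\widetilde{q}$ is bijective and maps $pL'$ onto $E$. Define $uv=\widetilde{q}^{-1}(\rho(u)\widetilde{q}(v))$. This product is left nilpotent, and it satisfies (\ref{E1}) because $\rho$ is a Lie homomorphism. It satisfies (\ref{E2}) because $q([u,v])=\rho(u)q(v)-\rho(v)q(u)$.
\end{proof}

For the rest of the section we suppose that $L$ has an admissible product, and we record some facts which will be used without further comment. By biadditivity, $I$ and $pL$ are two-sided ideals for the product. Lemma \ref{LH} applies to $L/I$. Left nilpotency gives $LI\subseteq pL$, since $|I:pL|=p$, and then (\ref{E2}) gives $IL\subseteq pL$. Using $pI=0$, we obtain
\begin{equation}\label{E4}
\begin{gathered}
LL'+L'L\subseteq I,\qquad LI+IL\subseteq pL,\\
L(pL')=(pL')L=0,\qquad L'(pL)=(pL)L'=0.
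\end{gathered}
\end{equation}
For every frame we have
\begin{equation}\label{E5}
hh=x(yh)-y(xh)\in pL,\qquad hI=\langle hz\rangle,\qquad zh=hz=x(yz)-y(xz).
\end{equation}
Only the equality $zh=hz$ needs an explanation. As $(pL')L=0$, the identity (\ref{E1}) also holds with $\{a,b\}=ab-ba$ in place of $[a,b]$, so $\{\ ,\ \}$ satisfies the Jacobi identity. Thus $\{z,h\}=\{z,\{x,y\}\}=\{\{z,x\},y\}+\{x,\{z,y\}\}$, and both terms vanish by (\ref{E2}), (\ref{E3}), and (\ref{E4}).

Finally, the product induced on the plane $L/L'$ is commutative and left nilpotent. If it is non-zero, then the products span a line which annihilates $L/L'$, and this line is spanned by the square of any vector outside it. The next three lemmas exclude all the possibilities. Greek letters denote elements of $\F_{p}$.

\begin{lemma}\label{LC1}
We have $LL\subseteq C$.
\end{lemma}
\begin{proof}
Otherwise there is a frame with $x=yy$. Put $D=\langle x\rangle+L'$. Then $LL\subseteq D$ and $xL\subseteq L'$, and $yv\in L'$ holds only for $v\in D$.

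The identity $(h,y;y)$ gives $hx=y(hy)+[h,y]y\in pL$, so $xh\equiv-z$ modulo $pL$. Now $(h,x;h)$ reads $-hz-x(hh)=zh$, and $x(hh)\in x(pL)\subseteq pL'$. Hence $hz\in pL'$. It follows from (\ref{E5}) that $y(xz)=x(yz)-hz\in pL'$. Writing $xz=pv$, we get $yv\in L'$, and so $xz\in pD$. Also $(z,y;y)$ gives $zx=y(zy)\in pD$. Therefore $[z,x]\in pD\cap pC=pL'$, contrary to (\ref{E3}).
\end{proof}

\begin{lemma}\label{LC2}
We have $LL\subseteq L'$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{LC1}, there is a frame with $y=xx$, and $CL+LC\subseteq L'$. The identity $(x,y;x)$ gives $yy=x(yx)-hx\in I$, so $CC\subseteq I$. Write
\begin{align*}
xy&\equiv\mu h, & yx&\equiv(\mu-1)h &&\pmod{I},\\
xh&\equiv\xi z, & hx&\equiv(\xi+1)z &&\pmod{pL},\\
xz&\equiv\pi\,px, & zx&\equiv\pi\,px &&\pmod{pC}.
\end{align*}
The identities $(z,x;x)$, $(h,x;x)$, and $(h,x;y)$ are
\begin{equation}\label{E6}
zy=x(zx)+[z,x]x,\qquad hy=x(hx)+zx,\qquad zy=h(xy)-x(hy).
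\end{equation}
The first gives $yz\equiv zy\equiv\pi\,py$ modulo $pL'$. Hence, by (\ref{E5}),
\[ hz=\pi\,p(xy)-\pi\,p(yx)=\pi\,ph. \]
The second gives $hy\equiv(\xi+2)\pi\,px$ modulo $pC$. In particular $yh\in pL$, and so
\begin{equation}\label{E7}
hh\equiv x(yh)-\xi\,yz\equiv\varepsilon\,py\pmod{pL'}
\end{equation}
for some $\varepsilon$. The third identity in (\ref{E6}), read modulo $pL'$, gives $\mu\varepsilon=(\xi+3)\pi$. On the other hand, $(h,x;h)$ reads $\xi\,hz-\mu\varepsilon\,ph=zh$, which gives $\mu\varepsilon=(\xi-1)\pi$. Therefore $\pi=0$ and $\mu\varepsilon=0$.

Now $hy\in pC$, so $yh\in pL\setminus pC$ by (\ref{E3}). Since $yz\in pL'$, we deduce from (\ref{E7}) that $\varepsilon\neq 0$. Hence $\mu=0$, which means that $xC\subseteq I$ and $x(pC)=0$. We also have $hI=0$. The third identity in (\ref{E6}) now gives $zy=0$, whereas the first gives $zy=\delta\,p(yx)=-\delta\,ph\neq 0$.
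\end{proof}

\begin{lemma}\label{LC3}
We cannot have $LL\subseteq L'$.
\end{lemma}
\begin{proof}
Suppose $LL\subseteq L'$, and take any frame. Then $L(pL)+(pL)L\subseteq pL'$, so $hI\subseteq pL'$ by (\ref{E5}). The identity $(h,x;z)$ gives $zz=0$, and hence $zI=0$. Put $a=xz$ and $b=yz$, which lie in $pL$, and write
\begin{gather*}
xx\equiv\kappa h,\quad xy\equiv\mu h,\quad yx\equiv(\mu-1)h,\quad yy\equiv\nu h\pmod{I},\\
xh\equiv\xi z,\quad hx\equiv(\xi+1)z,\quad yh\equiv hy\equiv\eta z\pmod{pL}.
\end{gather*}
The identities $(x,y;y)$ and $(x,y;x)$, read modulo $pL$, give
\begin{equation}\label{E8}
\nu\xi=(\mu+1)\eta,\qquad(\mu-2)\xi-\kappa\eta=1.
\end{equation}
All further congruences in this proof are modulo $pL'$. We have $zx\equiv a+\delta\,py$ and $zy\equiv b$, and (\ref{E5}) gives
\begin{equation}\label{E9}
hh\equiv\eta a-\xi b,\qquad zh=hz=xb-ya.
\end{equation}
The identities $(h,y;y)$, $(h,y;x)$, and $(h,x;x)$ give respectively
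\begin{equation}\label{E10}
\nu\,hh\equiv\eta b,\qquad(\mu-1)hh\equiv(\xi+1)b,\qquad\kappa\,hh-(\xi+2)a\equiv\delta\,py.
\end{equation}

\textbf{Case I:} $\eta\neq 0$. Adding a multiple of $y$ to $x$ leaves $h$ unchanged, and leaves $z$ unchanged modulo $pL$. We may therefore choose the frame so that $\xi=0$. Then $\mu=-1$, $\kappa\eta=-1$, and $hh\equiv\eta a$. The congruences (\ref{E10}) become
\[ b\equiv\nu a,\qquad b\equiv-2\eta a,\qquad -3a\equiv\delta\,py. \]
Thus $a\equiv\theta\,py$ with $\theta\neq 0$, and $\nu=-2\eta\neq 0$. By (\ref{E9}) we have $zh=-2\nu\theta\,ph$. But $(z,y;y)$ gives $\nu\,zh=yb=\nu^{2}\theta\,ph$. Hence $3\nu^{2}\theta=0$, a contradiction.

\textbf{Case II:} $\eta=0$ and $\xi\neq-1$. By (\ref{E8}) we have $\mu\xi=2\xi+1$, so $\xi\neq 0$ and $\nu=0$. As $hh\equiv-\xi b$, the second congruence in (\ref{E10}) becomes $2(\xi+1)b\equiv 0$. Thus $b\equiv hh\equiv 0$. The third congruence shows that $a\equiv\theta\,py$ with $\theta\neq 0$ and $\delta=-(\xi+2)\theta$. Hence $zx\equiv-(\xi+1)\theta\,py$, and $zh=0$ by (\ref{E9}). Now $(z,x;x)$ reads
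\[ (\xi+1)\theta\mu\,ph=-(\xi+2)\theta(\mu-1)\,ph. \]
Multiplying by $\xi$ and substituting $\mu\xi=2\xi+1$, we find $3(\xi+1)^{2}=0$, a contradiction.

\textbf{Case III:} $\eta=0$ and $\xi=-1$. By (\ref{E8}) we have $\mu=1$ and $\nu=0$, so $yL\subseteq I$ and $y(pL)=0$. Thus (\ref{E9}) gives $hh\equiv b$ and $hz=xb=x(hh)$. The identity $(h,x;h)$ reads $-hz-x(hh)=zh$, so $3hz=0$, and $hI=0$. Since $yy\in I$ and $hy\in pL$, the identity $(h,y;y)$ gives $[h,y]y=0$. However, (\ref{E3}) shows that $[h,y]\in\alpha\,px+pC$ with $\alpha\neq 0$. As $Cy\subseteq I$, we get $[h,y]y=\alpha\,p(xy)=\alpha\,ph\neq 0$, a contradiction.
\end{proof}

\section{Groups of order dividing $p^{6}$}\label{S4}

\begin{proposition}\label{P6}
For every prime $p$, all groups of order dividing $p^{6}$ are IYB.
\end{proposition}
\begin{proof}
For $p=2,3$ this is contained in Theorem \ref{TE}(2), so let $p\geq 5$. Groups of class at most two have the Baer structure. A group of class three or four has the form $\exp(L)$. It is covered by Lemmas \ref{L3} and \ref{L4} if $pL'=0$, and by Lemma \ref{Lmix} otherwise. Groups of class five are covered by Lemma \ref{L5}.
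\end{proof}

Throughout this section $p\geq 5$. By Proposition \ref{PL}(1), a pre-Lie structure on $L$ with $L^{5}=0$ gives a brace structure on $\exp(L)$. The first lemma adapts the construction of J.~Scheuneman \cite{Sc} for Lie algebras of class three.

\begin{lemma}\label{L3}
Let $L$ be a Lie ring of $p$-power order and class three with $pL'=0$, and let a $p'$-group $Q$ act on $L$. Then $\exp(L)$ has a $Q$-invariant brace structure.
\end{lemma}
\begin{proof}
The centre $Z$ contains $pL$, so $L/Z$ is an $\F_{p}Q$-module. Choose a $Q$-equivariant projection $f$ of $L/Z$ onto $(L'+Z)/Z$, and put
\[ uv=\tfrac12[u,v]+\tfrac16\bigl([u,f(v)]+[v,f(u)]\bigr). \]
Then $uv-vu=[u,v]$, and $uv\equiv\frac12[u,v]$ modulo $\gamma_{3}$. For $w\in L'$ we have $uw=\frac23[u,w]$ and $wu=\frac13[w,u]$. Hence $a(bc)=\frac13[a,[b,c]]$ and $[a,b]c=\frac13[[a,b],c]$, so (\ref{E1}) is the Jacobi identity. The product is $Q$-invariant, and $L^{4}=0$.
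\end{proof}

\begin{lemma}\label{L4}
If $L$ has order dividing $p^{6}$ and class four, and $pL'=0$, then $\exp(L)$ is IYB.
\end{lemma}
\begin{proof}
All $p$-th powers in $\exp(L)$ are central. So if $|\gamma_{2}:\gamma_{3}|=|\gamma_{3}:\gamma_{4}|=p$, Lemmas \ref{Lcent} and \ref{Lindex} apply. Otherwise $|L'|=p^{4}$ and $|L:L'|=p^{2}$. Then $L$ has two generators $x,y$, the element $h=[x,y]$ spans $\gamma_{2}/\gamma_{3}$, and $[h,x],[h,y]$ form a basis of $\gamma_{3}/\gamma_{4}$. The centre $Z$ satisfies $pL\subseteq Z\subseteq L'$.

The brackets of $L$ make the external direct sum $\mathfrak{g}=\F_{p}x\oplus\F_{p}y\oplus L'$ into a Lie algebra with centre $Z$, and $\mathfrak{g}/Z=L/Z$. This algebra is graded, with components $\langle x,y\rangle$, $\langle h\rangle$, $\langle[h,x],[h,y]\rangle$, $\gamma_{4}$ in degrees $1,2,3,4$. For $u,v$ of degrees $i,j$ we use the usual product
\[ uv=\frac{j}{i+j}[u,v]\ \text{ if } i+j\leq 4,\qquad uv=0\ \text{ otherwise}. \]
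It is a pre-Lie structure on $\mathfrak{g}$ by the Jacobi identity. The centre is graded, so it annihilates $\mathfrak{g}$ on both sides. Thus the product is a map $\mathfrak{g}/Z\times\mathfrak{g}/Z\to L'$, and the same map defines a pre-Lie structure on $L$ with $L^{5}=0$.
\end{proof}

\begin{lemma}\label{Lmix}
If $L$ has order dividing $p^{6}$ and class at most four, and $pL'\neq 0$, then $\exp(L)$ is IYB.
\end{lemma}
\begin{proof}
The nilpotent Lie ring $L/L[p]$ is non-abelian, so it is additively non-cyclic and has order at least $p^{3}$. Hence either the additive group of $L$ has rank two, or it has type $(p^{3},p^{2},p)$ or $(p^{2},p^{2},p^{2})$.

\textbf{Case I:} rank two. Here $L'$ is cyclic, say $L'=\langle p^{k}u\rangle$ with $u\notin pL$. Then $\langle u\rangle$ is an ideal with cyclic quotient. Thus $\exp(L)$ is metacyclic, and Lemma \ref{Lglue} applies with two trivial braces.

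\textbf{Case II:} type $(p^{3},p^{2},p)$. Take a basis $x,y,z$ with these orders and put $w=p^{2}x$. The quotients of ideals $L[p^{2}]/(L[p]+pL)$ and $L[p]/(L[p]\cap pL)$ have order $p$, so $L$ acts trivially on them. Hence
\[ [x,y]\in\langle px,py,z\rangle,\qquad [x,z],[y,z]\in\langle py,w\rangle. \]
As $p[x,y]\neq 0$, we can rescale $y$ so that $[x,y]=px+a\,py+bz$ for integers $a,b$. The Jacobi identity gives $[[y,z],x]=0$. Since $[x,py]=w$, this forces $[y,z]=cw$ for an integer $c$. Define
\[ xy=[x,y],\qquad xz=[x,z],\qquad yz=[y,z],\qquad yy=(1+bc)py, \]
and let the other products of basis elements be zero. This is a well-defined product with $uv-vu=[u,v]$, and $\ell_{z}=p\ell_{y}=p^{2}\ell_{x}=0$. So (\ref{E1}) reduces to $[\ell_{x},\ell_{y}]=p\ell_{x}$. Both sides kill $x$ and $z$, and on $y$ the equation reads $(1+bc)w-bcw=w$. Finally,
\[ L^{2}\subseteq\langle px,py,z\rangle,\qquad L^{3}\subseteq\langle py,w\rangle,\qquad L^{4}\subseteq\langle w\rangle,\qquad L^{5}=0. \]

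\textbf{Case III:} type $(p^{2},p^{2},p^{2})$. Now $L/pL$ is the Heisenberg algebra, so $L$ has a basis $x,y,h$ with
\[ [x,y]=h,\qquad[h,x]=p(a_{1}x+a_{2}y+a_{3}h),\qquad[h,y]=p(b_{1}x+b_{2}y+b_{3}h), \]
where $a_{i},b_{i}\in\F_{p}$. The Jacobi identity says that $b_{2}=-a_{1}$. Define
\begin{align*}
xx&=y, & xy&=-pa_{2}x, & xh&=[x,h],\\
yx&=xy-h, & yy&=p(a_{1}x+a_{3}h), & yh&=hy-[h,y],\\
hx&=0, & hy&=p(a_{1}y-a_{2}h), & hh&=-p(b_{1}y+a_{1}h).
\end{align*}
Then $uv-vu=[u,v]$. For $v=v_{1}x+v_{2}y+v_{3}h$ we have
\[ x(pv)=pv_{1}y,\qquad y(pv)=-pv_{1}h,\qquad (pv)x=p(v_{1}y-v_{2}h), \]
and $h(pv)=(pv)y=(pv)h=0$. These rules give
\begin{align*}
x(yx)-y(xx)&=-pa_{2}y+[h,x]-yy=0=hx,\\
x(yy)-y(xy)&=pa_{1}y-pa_{2}h=hy,\\
x(yh)-y(xh)&=-pb_{1}y-pa_{1}h=hh,\\
h(xx)-x(hx)&=hy=[h,x]x,\\
h(yx)-y(hx)&=-hh=[h,y]x.
\end{align*}
In the four remaining identities $(h,u;v)$, with $u\in\{x,y\}$ and $v\in\{y,h\}$, every term is zero. So we have a pre-Lie structure, and
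\[ L^{2}\subseteq\langle y,h\rangle+pL,\qquad L^{3}\subseteq pL,\qquad L^{4}\subseteq\langle py,ph\rangle,\qquad L^{5}=0.\qedhere \]
\end{proof}

For $p=5$ the Lazard correspondence does not apply to a group of class five, so in the last case we apply it to a maximal subgroup.

\begin{lemma}\label{L5}
Every group $G$ of order $p^{6}$ and class five is IYB.
\end{lemma}
\begin{proof}
The group has maximal class and $6\leq p+1$, so $G/\gamma_{5}$ and $\gamma_{2}$ have exponent $p$ by \cite[III.14.14]{Hu}. In particular all $p$-th powers are central. Let $C$ be as in Lemma \ref{Lcent}. Then $C'=[C,\gamma_{2}]\subseteq\gamma_{4}$. If $C$ centralises $\gamma_{4}$, then Lemma \ref{Lindex} applies.

Otherwise $C$ has class three, and $C_{G}(\gamma_{4})$ is a second maximal subgroup. Choose $g\in C_{G}(\gamma_{4})\setminus C$. Write $C=\exp(M)$, and let $\sigma$ be the automorphism of $M$ induced by $g$. Regarding the subgroups $\gamma_{i}=\gamma_{i}(G)$, $i\geq 2$, as ideals of $M$, we have
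\begin{equation}\label{E11}
[M,M]\subseteq\gamma_{4},\qquad[M,\gamma_{3}]\subseteq\gamma_{5},\qquad[\gamma_{2},\gamma_{4}]=[\gamma_{3},\gamma_{3}]=0.
\end{equation}
Take $e_{1}\in M\setminus\gamma_{2}$ and put $e_{i+1}=\sigma(e_{i})-e_{i}$ for $i=1,2,3$. The group $C$ centralises $C/\gamma_{3}$, $\gamma_{2}/\gamma_{4}$, and $\gamma_{3}/\gamma_{5}$, so $g$ centralises none of them. Hence $e_{i}\in\gamma_{i}\setminus\gamma_{i+1}$ for $i=2,3,4$. Also $\sigma(e_{4})=e_{4}$. Put $w=[e_{1},e_{4}]$ and write $[e_{1},e_{2}]\equiv\alpha e_{4}$ modulo $\gamma_{5}$. Since $\sigma$ fixes $[e_{1},e_{3}]$, we find $[e_{2},e_{3}]=-w$.

The $\F_{p}$-space $M/\gamma_{3}$ has basis $e_{1},e_{2}$. Define a symmetric bilinear map $s$ on it, with values in $\gamma_{3}$, by
\[ s(e_{1},e_{1})=-\tfrac{\alpha}{3}e_{3},\qquad s(e_{1},e_{2})=-\tfrac{\alpha}{6}e_{4},\qquad s(e_{2},e_{2})=0, \]
and put $uv=\frac12[u,v]+s(u,v)$ for $u,v\in M$. The map $s$ commutes with $\sigma$, as one sees on the basis, so the product is $\sigma$-invariant. We have $MM\subseteq\gamma_{3}$, $M\gamma_{3}+\gamma_{3}M\subseteq\gamma_{5}$, and $M\gamma_{5}=\gamma_{5}M=0$. By (\ref{E11}), every term of (\ref{E1}) vanishes if one of its arguments lies in $\gamma_{3}$, and so does every term of $(e_{1},e_{2};e_{2})$. The remaining identity is
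\[ e_{1}(e_{2}e_{1})-e_{2}(e_{1}e_{1})=-\tfrac{\alpha}{3}w-\tfrac{\alpha}{6}w=-\tfrac{\alpha}{2}w=[e_{1},e_{2}]e_{1}. \]
We therefore have a pre-Lie structure with $M^{4}=0$. Proposition \ref{PL}(1) gives a $\langle g\rangle$-invariant brace structure on $C$ whose socle contains $\gamma_{5}$. As $C\cap\langle g\rangle\subseteq\gamma_{5}$, Lemma \ref{Lglue} applies.
\end{proof}

\section{Soluble groups of composition length at most six}\label{S5}

To pass from $p$-groups to soluble groups we need invariant brace structures on the groups of order at most $p^{5}$.

\begin{lemma}\label{Leq}
Let $p$ be odd, and let a $p'$-group $Q$ act on a group $P$ of order dividing $p^{5}$, with $[P,Q]$ non-abelian. If $|P|=p^{5}$, assume that $|Q|$ is prime. Then $P$ has a $Q$-invariant brace structure.
\end{lemma}
\begin{proof}
In view of the Baer structure, we may assume that $P$ has class three or four. Either $|P:P'|=p^{2}$ or $|P'|=p^{2}$, and in both cases $|\gamma_{2}:\gamma_{3}|=p$. If $P$ has class three, then $\gamma_{3}$ has exponent $p$, and so
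\begin{equation}\label{E12}
[a,b^{p}]=[a,b]^{p}\quad\text{for all } a,b\in P.
\end{equation}

\textbf{Case I:} $P$ has class four. Take $C$ as in Lemma \ref{Lcent} and $g$ as in Lemma \ref{Lindex}. The group $P$ has maximal class, and $C$ centralises $C/\gamma_{3}$, $\gamma_{2}/\gamma_{4}$, and $\gamma_{3}$. Hence commutation with $g$ induces isomorphisms $C/\gamma_{2}\to\gamma_{2}/\gamma_{3}\to\gamma_{3}/\gamma_{4}\to\gamma_{4}$. It follows that $g^{p}\in C_{C}(g)=\gamma_{4}$ is central, and Lemma \ref{Lindex} applies.

\textbf{Case II:} $P$ has class three and $|\gamma_{3}|=p$. Take $C$ and $g$ as before, and note that $P'\subseteq Z(C)$. It suffices to show that $g^{p}\in Z(C)$. Suppose not. Then $g^{p}\notin P'$, and $P'$ is cyclic of order $p^{2}$ by (\ref{E12}). Since $\Aut(P')$ is abelian, $[P,Q]\subseteq C$. Hence $Q$ centralises $\langle g\rangle/\langle g^{p}\rangle$, and therefore $\langle g\rangle$. Now $|P:P'|\leq p^{3}$, and $Q$ centralises a subgroup of order at least $p^{2}$ in $P/P'$. So $[P,Q]P'/P'$ is cyclic. As $[P,Q]\subseteq C$ and $P'\subseteq Z(C)$, the group $[P,Q]$ is abelian, contrary to our hypothesis.

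\textbf{Case III:} $P$ has class three and $|\gamma_{3}|=p^{2}$. Then $|P|=p^{5}$ and $P/P'\cong C_{p}^{2}$. Let $g\notin P'$ and write $P=\langle g,k\rangle$. If $g^{p}\notin\gamma_{3}$, then $\gamma_{3}$ is generated by $[g^{p},k]$, which is impossible. Thus $g^{p}$ is central, and $P'$ has exponent $p$ by (\ref{E12}). Every maximal subgroup has derived group inside $\gamma_{3}$, so it has class at most two. If $Q$ leaves one of them invariant, Lemma \ref{Lindex} applies. Otherwise the group $Q$, of prime order, is irreducible on $P/P'$. Then $|Q|\neq 2$, and so $p\neq 3$ because $|\GL_{2}(\F_{3})|=48$. Now Lemma \ref{L3} applies.
\end{proof}

\begin{proposition}\label{Psol}
Every soluble group of composition length at most six is IYB.
\end{proposition}
\begin{proof}
Let $G$ be a counterexample of least order, so that its proper subgroups are IYB. Direct products of IYB groups are IYB, so $G$ is not nilpotent, by Proposition \ref{P6}. By Lemma \ref{Lglue}, no non-trivial abelian normal subgroup of $G$ has a complement. In particular, $G$ has no normal Sylow subgroup of prime order.

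Let $G=G_{0}>\dots>G_{m}=1$ be the lower Fitting series, where $m\geq 2$. Let $N$ be a non-trivial Sylow $p$-subgroup of $G_{m-1}$, and let $K$ be a Hall $p'$-subgroup of $G_{m-2}$. Then $N$ and $NK=G_{m-1}K=O^{p}(G_{m-2})$ are normal in $G$. As $NK$ has no non-trivial $p$-quotient, we have $N=[N,K]$, and so $K$ has no non-trivial fixed points on $N/N'$. By the Frattini argument, $G=NN_{G}(K)$, and $N\cap N_{G}(K)=C_{N}(K)$. If $N$ were abelian it would therefore have a complement. Thus $N$ is non-abelian and $p^{3}\leq|N|\leq p^{5}$.

Put $V=N/\Phi(N)$. This is not an irreducible $K$-module of dimension three. Indeed, if it were, then $\Lambda^{2}V$ would also be irreducible of dimension three. The commutator maps $\Lambda^{2}V$ onto a non-trivial quotient of $N'$, so we would have $|N|\geq p^{6}$.

\textbf{Case I:} $p=2$. Every $K$-composition factor of $N/N'$ has order at least four, so the last paragraph shows that $|N:N'|$ is $4$ or $16$. If it is $16$, then $|N|=32$ and $N$ has class two. If it is $4$, then $N$ is dihedral, semidihedral, or generalised quaternion \cite[III.11.9]{Hu}. Having a non-trivial automorphism of odd order, it is then $Q_{8}$. By Theorem \ref{TE}(1), $N$ is not a Sylow subgroup of $G$. Hence $N\cong Q_{8}$, and $48$ divides $|G|$. By Theorem \ref{TE}(2), $|G|=48r$ for a prime $r\geq 5$. Let $R$ be a Sylow $r$-subgroup. In a group of square-free order the Sylow subgroup for the largest prime is normal, so $NR$ is normal in $G$. Also $R$ centralises $N$, since $|\Aut(Q_{8})|=24$. So $R$ is normal in $G$, a contradiction.

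\textbf{Case II:} $p$ is odd. We claim that a Sylow $p$-subgroup $P$ of $G$ is normal. Suppose not. Then $p$ divides $|G:N|$, so $|N|\leq p^{4}$, and the $K$-composition factors of $V$ have dimension at most two. Let $q$ be a prime dividing $|K:C_{K}(V)|$. It divides $p^{2}-1$, so $q<p$. Sylow's theorem excludes $|G:N|=pq$ and $|G:N|=p^{2}q$. Therefore $|N|=p^{3}$ and $|G:N|=pqr$ for a prime $r\neq p$.

If $r\neq q$, then $G/N$ has square-free order, so $r>p$ and $NR$ is normal in $G$ for a Sylow $r$-subgroup $R$. As $r$ does not divide $|\GL_{2}(\F_{p})|$, the group $R$ centralises $N$. So $R$ is normal in $G$, which is impossible. If $r=q$, then Sylow's theorem gives $p=3$, $q=2$, and $G/N\cong A_{4}$. An involution of $G/N$ acts non-trivially on $V$, so $A_{4}$ embeds in $\GL_{2}(\F_{3})$. This is impossible too, since $\mathrm{SL}_{2}(\F_{3})$ has only one involution. The claim follows.

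Thus $G=P\rtimes Q$ for a Hall $p'$-subgroup $Q$ containing $K$. We have $|P|\leq p^{5}$, and $|Q|$ is prime if equality holds. The group $[P,Q]$ contains $N$, so it is non-abelian. By Lemma \ref{Leq}, $P$ has a $Q$-invariant brace structure. Since $Q$ is IYB, Lemma \ref{Lglue} shows that $G$ is IYB, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ru1} W.~Rump, Braces, radical rings, and the quantum Yang-Baxter equation, J. Algebra 307 (2007) 153--170.

\bibitem{ESS} P.~Etingof, T.~Schedler, A.~Soloviev, Set-theoretical solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999) 169--209.

\bibitem{CJR} F.~Ced\'o, E.~Jespers, \'A.~del R\'io, Involutive Yang-Baxter groups, Trans. Amer. Math. Soc. 362 (2010) 2541--2558.

\bibitem{GP} C.~Greither, B.~Pareigis, Hopf Galois theory for separable field extensions, J. Algebra 106 (1987) 239--258.

\bibitem{By} N.~P.~Byott, Uniqueness of Hopf Galois structure for separable field extensions, Comm. Algebra 24 (1996) 3217--3228.

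\bibitem{Ba1} D.~Bachiller, Classification of braces of order $p^{3}$, J. Pure Appl. Algebra 219 (2015) 3568--3603.

\bibitem{NZ} K.~Nejabati Zenouz, Skew braces and Hopf-Galois structures of Heisenberg type, J. Algebra 524 (2019) 187--225; arXiv:1804.01360.

\bibitem{Ru2} W.~Rump, The brace of a classical group, Note Mat. 34 (2014) 115--144.

\bibitem{Ba2} D.~Bachiller, Counterexample to a conjecture about braces, J. Algebra 453 (2016) 160--176.

\bibitem{Be} Y.~Benoist, Une nilvari\'et\'e non affine, J. Differential Geom. 41 (1995) 21--52.

\bibitem{Bu} D.~Burde, Affine structures on nilmanifolds, Internat. J. Math. 7 (1996) 599--616.

\bibitem{Ei} F.~Eisele, On the IYB-property in some solvable groups, Arch. Math. (Basel) 101 (2013) 309--318; arXiv:1304.2063.

\bibitem{Ve} L.~Vendramin, Problems on skew left braces, Adv. Group Theory Appl. 7 (2019) 15--37; arXiv:1807.06411.

\bibitem{Sm} A.~Smoktunowicz, On the passage from finite braces to pre-Lie rings, arXiv:2202.00085.

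\bibitem{Go} L.~Gong, A congruence-group counterexample to Kourovka Problem 21.7, arXiv:2611.13792.

\bibitem{MBJ} H.~Meng, A.~Ballester-Bolinches, P.~Jim\'enez-Seral, Finite soluble groups with Sylow subgroups of class at most two are IYB-groups, arXiv:2611.11451.

\bibitem{CO} F.~Ced\'o, J.~Okni\'nski, New classes of IYB groups, arXiv:2502.14805.

\bibitem{Note} A note on IYB groups, preprint, arXiv:2612.11565.

\bibitem{SV} A.~Smoktunowicz, L.~Vendramin, On skew braces (with an appendix by N.~Byott and L.~Vendramin), J. Comb. Algebra 2 (2018) 47--86.

\bibitem{Kh} E.~I.~Khukhro, $p$-Automorphisms of finite $p$-groups, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Hu} B.~Huppert, Endliche Gruppen I, Springer-Verlag, Berlin, 1967.

\bibitem{AW} J.~C.~Ault, J.~F.~Watters, Circle groups of nilpotent rings, Amer. Math. Monthly 80 (1973) 48--52.

\bibitem{MBEF} H.~Meng, A.~Ballester-Bolinches, R.~Esteban-Romero, N.~Fuster-Corral, On finite involutive Yang-Baxter groups, Proc. Amer. Math. Soc. 149 (2021) 793--804.

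\bibitem{Tr} S.~Trappeniers, A Lazard correspondence for post-Lie rings and skew braces, arXiv:2406.02475.

\bibitem{Sc} J.~Scheuneman, Affine structures on three-step nilpotent Lie algebras, Proc. Amer. Math. Soc. 46 (1974) 451--454.

\end{thebibliography}
\end{document}
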